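# Projective moduli of stable pairs for arbitrary Kähler polarizations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a connected complex projective manifold of dimension $n\ge1$. Fix a very ample line bundle $\mathcal O(1)$, with class $H$, and a coherent sheaf $E_0$. Real polynomials are ordered by their values at $t\gg0$. A Kähler class $\omega$ defines the Hilbert polynomial
$$P_E(t)=\int_X \operatorname{ch}(E)\,e^{t\omega}\operatorname{td}_X .$$

More generally, we allow
$$P_E(t)=\sum_{i=0}^n t^i\int_X\operatorname{ch}(E)\,\beta_i,\qquad \beta_i\in\bigoplus_{j\ge i}H^{2j}(X,\mathbb R).$$
Let $\omega_i$ be the component of $\beta_i$ in $H^{2i}$, and put $\gamma=\omega_{n-1}$. We impose two conditions.

* **(P)** There is $\varepsilon>0$ such that $\omega_i\cdot Z\ge\varepsilon H^i\cdot Z$ for every $i$ and every $i$-dimensional subvariety $Z$.
* **(B)** For each $c$, the torsion-free sheaves with a given Chern character, all of whose subsheaves $F$ satisfy $c_1(F)\cdot\gamma\le c$, form a bounded family.

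For Kähler classes (P) is clear, and (B) is Lemma 2.1.

Fix a Chern character $v$ of rank $r>0$ and a polynomial $0<\delta\in\mathbb R[t]$ of degree $<n$. A *pair* is a coherent sheaf $E$ with $\operatorname{ch}E=v$ together with a nonzero map $\alpha:E\to E_0$. Following Huybrechts and Lehn [HL1], it is *semistable* if
$$rP_F\le \operatorname{rk}F\,(P_E-\delta)\quad\text{for }0\ne F\subseteq\ker\alpha,$$
$$rP_F\le \operatorname{rk}F\,(P_E-\delta)+r\delta\quad\text{for }0\ne F\subsetneq E,$$
and *stable* if the inequalities are strict.

**Main Theorem.** *Let $P$ be the Hilbert polynomial of any Kähler class on $X$, or more generally let $P$ satisfy (P) and (B).*

1. *The stack of semistable pairs has a good moduli space $M$ which is a **projective scheme**. Its closed points are the S-equivalence classes of semistable pairs.*
2. *An open subscheme $M^s\subseteq M$ is a fine moduli space of stable pairs.*
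3. *The stack of unframed torsion-free sheaves of class $v$ that are Gieseker semistable for $P$ also has a projective good moduli space.*

### Previous results

Huybrechts and Lehn proved (1) and (2), in the language of moduli functors, for integral ample $\omega$ and rational $\delta$. They treated $n\le2$ in [HL1] and all $n$ in [HL2]. The latter is still the existence theorem in use; see for instance [AKL]. Irrational polarizations arise naturally for $n\ge3$, since walls in the ample cone need not contain rational points [Sch].

For irrational polarizations, the best results I know concern unframed sheaves, where the problem goes back to Tyurin.

* Greb, Ross and Toma [GRT] proved projectivity for real ample classes on threefolds.
* Greb and Toma [GT2] constructed a proper algebraic space for Kähler classes in rank two. They left open whether it is projective, or even a scheme.
* Mégy, Pavel and Toma [MPT] constructed proper algebraic spaces in every rank, for systems of ample numerical classes, under a boundedness hypothesis.

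What is new here is projectivity in every dimension, in every positive rank and for every Kähler class, with or without a framing. The class need not lie in the real Néron–Severi space. The spaces of [MPT] in positive rank are also projective (Remark 6.3). Non-algebraic Kähler manifolds are not treated.

### Method

We first construct $M$ as a proper algebraic space by standard methods. The main step, Theorem 5.1, is a uniform inequality for families over curves. It is a quantitative analogue of the positivity lemma of Bayer and Macrì [BM]. It allows us to apply the Nakai–Moishezon criterion, following Kollár's strategy [Ko]. The ample line bundle is built from Hodge classes, so no conjecture on algebraic cycles is needed.

### Conventions

Curves are smooth, connected and projective, and a *cover* is a finite surjection of curves. The projections of $X\times S$ to $X$ and $S$ are $\pi$ and $p$. Families are flat. We use the standard facts on bounded families from [HL3, §1.7].

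Let $\Gamma\subset H^*(X,\mathbb Q)$ be the span of the algebraic classes. Extend $P$, $\operatorname{rk}$ and $c_1$ linearly to $\Gamma_{\mathbb R}$. Fix norms on all finite-dimensional spaces. The letter $K$ denotes a positive constant that may change from line to line. Neither $K$ nor the constants in $O(\cdot)$ depend on the curve or family under consideration.

The integral of a fixed form over a subvariety is bounded by a multiple of its volume. Hence (P) gives
$$\|z\|\le K\,\omega_i\cdot z\quad\text{for effective $i$-cycles }z. \tag{1}$$
It also gives $P_E>0$ for every sheaf $E\neq0$.

## 2. The proper moduli space

The following lemma is essentially known [GT1, PRT].

**Lemma 2.1.** *Kähler classes satisfy (B).*

*Proof.* We may assume $n\ge2$. Put $\kappa_s=(1-s)\omega+sH$ for $s\in[0,1]$. For a torsion-free $E$ with the given Chern character, let $\phi(s)=\mu_{\max}(E)-\mu(E)$, with slopes taken against $\kappa_s^{n-1}$.

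Let $G_1,G_2,\dots$ be the Harder–Narasimhan factors at $s$, with ranks $r_i$. Put $z_i=c_1(G_i)/r_i-c_1(E)/\operatorname{rk}E$. Summing the Bogomolov inequalities [BS] for the $G_i$ gives $-\sum r_iz_i^2\kappa_s^{n-2}\le K$. Also $|z_i\kappa_s^{n-1}|\le \operatorname{rk}(E)\phi(s)$.

By the Hodge index theorem, the forms $2(z\kappa_s^{n-1})^2/\kappa_s^n-z^2\kappa_s^{n-2}$ are positive definite on $H^{1,1}(X,\mathbb R)$, uniformly in $s$. So $\|z_1\|\le K(1+\phi(s))$, and
$$\phi(s')\ge z_1\kappa_{s'}^{n-1}\ge\phi(s)-K|s-s'|(1+\phi(s)).$$
Thus $1+\phi(s)\le2(1+\phi(s'))$ when $|s-s'|\le1/(2K)$. This bounds $\phi(1)$ in terms of $\phi(0)$, and Maruyama's theorem [HL3, 3.3.7] applies. ∎

### Triples

A *triple* $A=(E,W,\alpha)$ consists of a coherent sheaf $E$, a finite-dimensional vector space $W$, and a map $\alpha:E\to W\otimes E_0$. Triples form an abelian category. We only use triples with $\dim W\le1$. In a family $\mathcal A=(\mathcal E,\mathcal W,\alpha)$, $\mathcal W$ is a vector bundle on the base.

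We use a fibre product construction from [HL2]. Fix an exact sequence $0\to J\to I\to E_0\to0$, where $I$ is a sum of copies of some $\mathcal O(-m_0)$ and $J\ne0$. The functor
$$A\mapsto\tilde A=E\times_{W\otimes E_0}(W\otimes I)$$
is exact, and there are exact sequences
$$0\to W\otimes J\to\tilde A\to E\to0,\qquad 0\to\ker\alpha\to\tilde A\to W\otimes I. \tag{2}$$
Giving a triple is equivalent to giving a factorization $W\otimes J\to\tilde A\to W\otimes I$ of the inclusion. Call $A$ *admissible* if $\tilde A$, or equivalently $\ker\alpha$, is torsion-free. The *class* of $A$ is
$$[A]=(\operatorname{ch}\tilde A,\dim W)\in\Lambda:=\Gamma\oplus\mathbb Q.$$
On $\Lambda$, the functions $\operatorname{rk}$ and $c_1$ refer to the first component.

Put $\rho=(P_v-\delta)/r$ for parts (1) and (2) of the theorem, and $\rho=P_v/r$ for part (3). The formula
$$\theta(A)=P_E-\delta\dim W-\rho\operatorname{rk}E$$
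defines a linear map from $\Lambda$ to polynomials of degree $<n$. Let $\tau$ be its $t^{n-1}$-coefficient. It is $\gamma\cdot c_1$ plus a linear combination of $\operatorname{rk}$ and $\dim W$.

Call $A$ *semistable* if $\theta(A)=0$ and $\theta(F)\le0$ for all subobjects $F$. Call $A\neq0$ *stable* if moreover $\theta(F)<0$ for $0\ne F\ne A$. For $\operatorname{ch}E=v$ and $W=\mathbb C$ this is the definition for pairs, and $\alpha\ne0$ is automatic since $\delta>0$. In case (3), with $W=0$, it is Gieseker stability.

A subobject $F\subseteq A$ is *saturated* if $A/F$ is admissible. Every $F$ lies in a saturated $\bar F$ with $\bar F/F=(T,0,0)$ for a torsion sheaf $T$. Then $\theta(\bar F)=\theta(F)+P_T$. In particular semistable triples are admissible. They form an abelian category of finite length, which defines Jordan–Hölder factors and S-equivalence.

**Lemma 2.2.** *(a) The admissible triples of a fixed class, all of whose subobjects satisfy $\tau\le c$, form a bounded family.*

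*(b) Let $F$ range over the subobjects of a bounded family of admissible triples. If $\tau(F)\ne0$, then*
$$1+\|c_1(\tilde F)\|\le K|\tau(F)|.$$
*The saturated $F$ with $\tau(F)\ge0$ have only finitely many classes.*

*Proof.* (a) The $\gamma$-degrees of subsheaves of $\ker\alpha$ and of $I$ are bounded above. By (2) and (B), the sheaves $\tilde A$ are bounded. So are their quotients $E$, which have a fixed Chern character.

(b) Choose $m$ such that all $\tilde A(m)$ are globally generated. Then $D=c_1((\tilde A/\tilde F)(m))$ is effective, and
$$c_1(\tilde F)=-D+O(1),\qquad \tau(F)=-\gamma\cdot D+O(1).$$
By (1), $\|c_1(\tilde F)\|\le K(1+|\tau(F)|)$. Since $c_1$ lies in a lattice, $\tau$ takes only finitely many values in $[-1,1]$. This gives the inequality. If $\tau(F)\ge0$, then $D$ is bounded, and Grothendieck's lemma [HL3, 1.7.9] bounds the torsion-free quotients $\tilde A/\tilde F$. ∎

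Quotient triples of a fixed class in a family are parametrized by a closed subscheme of a relative Quot scheme. Admissibility is open. So Lemma 2.2(b) shows, as in [HL3, 2.3.1], that semistability and stability are open.

Let $\mathcal M_\nu$ be the stack of semistable triples of a nonzero class $\nu$. Choose $m$ such that all their sheaves $E$ are $m$-regular, and let $\dim V=h^0(E(m))$. Let
$$\bar R_\nu\subset\operatorname{Quot}(V\otimes\mathcal O(-m))\times\mathbb P\big(\operatorname{Hom}(V\otimes\mathcal O(-m),E_0)\big)$$
be the closed subscheme where the quotient has the required Chern character and the map to $E_0$ factors through it. Here $\mathbb P$ parametrizes lines, and this factor is omitted if $W=0$.

The projective scheme $\bar R_\nu$ carries a $\mathrm{GL}(V)$-equivariant family of triples, with $\mathcal W=\mathcal O_{\mathbb P}(1)$ if $W\neq0$. Let $R_\nu$ be the open set where the triple is semistable and $V\to H^0(E(m))$ is bijective. Then $\mathcal M_\nu=[R_\nu/\mathrm{GL}(V)]$. Write $R^s_\nu$ for the stable locus.

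**Lemma 2.3.** *A family of semistable triples over a dense open set $C^\circ$ of a curve $C$ agrees generically with a family of semistable triples over $C$.*

*Proof.* Shrink $C^\circ$ to trivialize $\mathcal W$. Extend $\tilde{\mathcal A}$ to a torsion-free sheaf on $X\times C$. Twist it down along the missing fibres until the map to $W\otimes I$ extends. Then add the constant subsheaf $W\otimes J$, and call the result $\mathcal F$.

Replace $\mathcal F$ by the sheaf of sections of $\mathcal F^{\vee\vee}$ that lie in $\mathcal F$ over $C^\circ$. Its fibres over $C\setminus C^\circ$ inject into those of $\mathcal F^{\vee\vee}$, which are torsion-free. This gives an extension $\mathcal A^0$ with admissible fibres.

We now use Langton's argument [HL3, §2.B] at a point $c\notin C^\circ$ with local parameter $s$. Suppose the fibre $A^j=\mathcal A^j_c$ is admissible but not semistable. By Lemma 2.2(b), $\theta$ attains a maximum on its subobjects. Let $B^j$ be maximal among the maximizers, and put $G^j=A^j/B^j$. Every nonzero subobject of $G^j$ has $\theta<0$, so $G^j$ is admissible.

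Put $\mathcal A^{j+1}=\ker(\mathcal A^j\to G^j)$. There is an exact sequence
$$0\to G^j\to A^{j+1}\to B^j\to0.$$
Thus $A^{j+1}$ is admissible and $\theta(B^{j+1})\le\theta(B^j)$. Equality forces $B^{j+1}\hookrightarrow B^j$.

Suppose the process never stops. By Lemma 2.2(a) the $A^j$ are bounded, so by (b) the $B^j$ have finitely many classes. After renumbering, all the maps $B^{j+1}\to B^j$ are therefore isomorphisms. So are the maps $G^j\to G^{j+1}$ induced by $s$. Hence $\mathcal A^0/\mathcal A^j$ is flat over $\mathcal O_{C,c}/(s^j)$, with fibre $G^0$, for every $j$.

The relative Quot scheme of quotients of class $[G^0]$ must then surject onto $C$. Since $\theta(G^0)<0$, this contradicts the semistability of the general fibre. ∎

**Proposition 2.4.** *The stack $\mathcal M_\nu$ has a proper good moduli space $M_\nu$, whose closed points are the S-equivalence classes.*

*Proof.* A finite type stack over $\mathbb C$ with affine diagonal has a separated good moduli space if it is $\Theta$-reductive and S-complete [AHLH, Theorem A]. These conditions ask that families extend over the codimension two point of the test stacks $\Theta_R$ and $\overline{ST}_R$. Here $R$ may be taken to be a discrete valuation ring essentially of finite type over $\mathbb C$.

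Families of sheaves and of vector spaces extend flatly by direct image [AHLH, §7.2]. The map $\alpha$ extends by functoriality. It remains to show that the new fibre is semistable.

For $\Theta_R$, the new fibre is the associated graded of a filtration of a semistable triple. Its steps have $\theta=0$, as they do on the generic fibre. So it is semistable.

For $\overline{ST}_R$, the new fibre $\bigoplus G_i$ is the associated graded of two semistable triples, for filtrations in opposite directions. Thus $\sum_{i\ge j}\theta(G_i)\le0$ and $\sum_{i<j}\theta(G_i)\le0$ for every $j$. The two sums add to zero, so both vanish, and we conclude as before.

Every semistable triple degenerates to the sum of its stable factors. Every specialization to a closed point is induced by a filtration with semistable associated graded [AHLH, §3]. Such a filtration of a polystable triple splits. So the closed points are the polystable triples.

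Finally, a punctured curve in $M_\nu$ lifts generically to $R_\nu$ after a cover. Lemma 2.3 then extends it, which proves properness. ∎

## 3. Classes of families and line bundles

For a sheaf $\mathcal G$ on $X\times C$, put $\xi(\mathcal G)=\pi_*\operatorname{ch}(\mathcal G)$. Suppose $\mathcal G$ is flat with fibre $G$, and $C$ has genus $g$. For a bundle $\mathcal R$ on $C$, Grothendieck–Riemann–Roch gives
$$\operatorname{ch}R\pi_*(\mathcal G\otimes\mathcal R)=\operatorname{rk}\mathcal R\,\big(\xi(\mathcal G)+(\mu(\mathcal R)+1-g)\operatorname{ch}G\big). \tag{3}$$
In particular $\xi(\mathcal G)\in\Gamma$. If instead $\mathcal G$ is supported on finitely many fibres, then $\xi(\mathcal G)=\operatorname{ch}\pi_*\mathcal G$.

For a family of triples of class $\nu$, put
$$\xi(\mathcal A)=(\xi(\tilde{\mathcal A}),\deg\mathcal W)\in\Lambda.$$
This class is additive in exact sequences. A cover multiplies it by its degree, and twisting by a line bundle of degree $e$ on $C$ adds $e\nu$.

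The intersection pairing on rational Hodge classes is perfect. So every rational linear form on $\Lambda$ can be written as $u(x,e)=\int_X x\,u'+be$, with $u'$ a sum of Hodge classes. For a family over a scheme $Z$, define
$$\lambda_u=\big[p_*(\operatorname{ch}(\tilde{\mathcal A})\,u')\big]_{H^2}+b\,c_1(\mathcal W)\in H^2(Z,\mathbb Q).$$
Its degree on a curve is $u(\xi)$. Families of sheaves are the case $\mathcal W=0$.

**Lemma 3.1.** *If $Z$ is any projective scheme, then $\lambda_u$ is the class of a $\mathbb Q$-line bundle.*

*Proof.* By the exponential sequence and GAGA, it suffices to show that $\lambda_u$ vanishes in $H^2(Z,\mathcal O_Z)$.

The sheaf $\tilde{\mathcal A}$ has a finite locally free resolution. Hence $\operatorname{ch}_j(\tilde{\mathcal A})$ is the pullback of a $(j,j)$-class under a map from $X\times Z$ to a product $Y$ of Grassmannians. Pullback of forms sends $\Omega_Y^{\ge j}$ to $\Omega^{\ge j}_{X\times Z/Z}=\Omega_X^{\ge j}\boxtimes\mathcal O_Z$.

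By the Künneth formula, the image of $\operatorname{ch}_j(\tilde{\mathcal A})$ in $H^*(X,\mathbb C)\otimes H^*(Z,\mathcal O_Z)$ therefore lies in $F^jH^*(X)\otimes H^*(Z,\mathcal O_Z)$. But $F^jH^{2j-2}(X)$ pairs to zero with classes of type $(n-j+1,n-j+1)$. ∎

**Lemma 3.2.** *Suppose $u$ vanishes on the classes of all stable factors of objects of $\mathcal M_\nu$. Then $M_\nu$ carries a $\mathbb Q$-line bundle $L_u$ such that $L_u\cdot C=u(\xi(\mathcal A))$ for every family $\mathcal A:C\to\mathcal M_\nu$.*

*Proof.* Put $Z=\bar R_\nu$ and $G=\mathrm{SL}(V)$. After scaling $u$, choose a line bundle $L$ on $Z$ with class $\lambda_u$. We linearize $L$ by a variant of Mumford's argument [MFK, §1.3].

Let $U$ be the maximal vector subgroup of $\operatorname{Pic}^0(Z)$. The quotient $\operatorname{Pic}^0(Z)/U$ is semiabelian, so every morphism from $G$ to it is constant. Hence $g\mapsto g^*L\otimes L^{-1}$ is an algebraic cocycle with values in the $G$-module $U$. It is a coboundary because $G$ is reductive. After changing $L$ by an element of $U$, we may assume that its isomorphism class is invariant.

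The lifts to $L$ of elements of $G$ now form an algebraic extension of $G$ by the commutative affine group $H^0(Z,\mathcal O_Z)^\times$. This extension splits because $G$ is semisimple and simply connected. So $L$ is linearized.

Since $BG$ is 3-connected, $H^2_G(Z,\mathbb Q)=H^2(Z,\mathbb Q)$. Therefore $c_1(L)=\lambda_u$ also holds equivariantly.

A one-parameter subgroup fixing a polystable point gives a grading $A=\bigoplus A_k$. Up to sign, its weight on $L$ is $\sum k\,u([A_k])=0$. The stabilizers of polystable points are reductive and have finitely many isomorphism types. So they all act trivially on some power of $L$.

Scalars act trivially on $R_\nu$, so $M_\nu$ is also the good moduli space of $[R_\nu/G]$. A line bundle on which the stabilizers of closed points act trivially descends to the good moduli space [Al, Theorem 10.3]. This defines $L_u$.

Given a family over $C$, a cover and a twist make $\det p_*\mathcal E(m)$ trivial. The family then comes from a map to $[R_\nu/G]$, and the equivariant identity computes the degree. The twist changes neither the map to $M_\nu$ nor $u(\xi)$, since $u(\nu)=0$. ∎

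## 4. Uniform positivity

Call a compact set $\Sigma\subset\Gamma_{\mathbb R}$ *positive* if $P_x>0$ for all $x\in\Sigma$. Write $\langle\Sigma\rangle$ for the closed convex cone it generates. Finite unions of positive compact sets are positive.

**Proposition 4.1.** *Fix a sheaf $\mathcal H$ on $X$ and a Chern character. There is a positive compact set $\Sigma$ such that $\xi(\mathcal Q)\in\langle\Sigma\rangle$ for every curve $C$ and every flat quotient $\mathcal Q$ of $\mathcal H\boxtimes\mathcal O_C$ whose fibres have that Chern character.*

*Proof.* Let $Z$ be the normalization of a component of the Quot scheme, with universal quotient $\mathcal Q$. By Lemma 3.1, $\xi$ defines a linear map $N_1(Z)_{\mathbb R}\to\Gamma_{\mathbb R}$. Put $\mathsf h=1-[\mathcal O(-1)]\in K(X)$ and
$$D_i=\det Rp_*(\mathcal Q(l)\cdot\mathsf h^i),\qquad 0\le i\le n.$$
For $l\gg0$, $D_0$ is ample.

*Step 1: for $l\gg0$, every $D_i$ is globally generated* (compare Fogarty [Fo]). Since $Z$ is normal, we may check this on a resolution $S$.

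Given a point of $S$, choose linear forms $x_1,\dots,x_i$ that form a regular sequence on its fibre. They do so on all fibres over a neighbourhood $U$, and the successive quotients are flat over $U$. Put $\mathcal Q_0=\mathcal Q$. Let $\mathcal Q_j$ be the quotient of $\mathcal Q_{j-1}/x_j\mathcal Q_{j-1}$ by its $\mathcal O_S$-torsion $\mathcal T_j$. Then $\mathcal T_j$ vanishes over $U$, and $x_j$ is injective on $\mathcal Q_{j-1}$. Hence
$$[\mathcal Q]\,\mathsf h^i=[\mathcal Q_i]+\sum_{j=1}^i[\mathcal T_j]\,\mathsf h^{i-j}.$$

For $l\gg0$ all higher direct images vanish. The sheaf $p_*\mathcal Q_i(l)$ is then a quotient of a trivial bundle and is locally free on $U$. So global sections generate its determinant over $U$.

The determinant of $p_*\mathcal T_j(l)$ is represented by a divisor supported outside $U$. Its multiplicities are Hilbert polynomials in $l$, with nonnegative leading coefficients. All their iterated differences are nonnegative for $l\gg0$. So each term $[\mathcal T_j]\mathsf h^{i-j}$ contributes an effective divisor disjoint from $U$.

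Thus global sections generate $D_i$ over $U$. Finitely many such $U$ cover $S$, which proves Step 1. Fix such an $l$.

*Step 2: $P_{\xi(z)}>0$ for $0\ne z\in\overline{NE}(Z)$.* We have
$$D_j\cdot z=\int_X\xi(z)\,e^{lH}(1-e^{-H})^j\operatorname{td}_X .$$
In particular $\xi(z)\ne0$, since $D_0\cdot z>0$. Write $\xi_i$ for the component of $\xi$ in $H^{2n-2i}$, and take the largest $i$ with $\xi_i(z)\ne0$. Put $D=\sum_{j>i}D_j$. Then $D\cdot z=0$. Let $f$ be the morphism defined by $D$.

Given a curve $C\to Z$, choose a line bundle $\mathcal R$ on $C$ without cohomology. Then $R^1\pi_*(\mathcal Q_C\otimes\mathcal R)$ vanishes, being a quotient of $\mathcal H\otimes H^1(\mathcal R)$. By (3), $\xi(C)=\operatorname{ch}T$ for the sheaf $T=\pi_*(\mathcal Q_C\otimes\mathcal R)$.

If $f$ contracts $C$, then $D_j\cdot C=0$ for all $j>i$. This forces $\dim T\le i$, so $\xi_i(C)$ is effective.

By (1), every rational linear form $\varphi$ close to $\omega_i$ is nonnegative on effective $i$-cycles. So the $\mathbb Q$-Cartier class $\Phi=\varphi\circ\xi_i$ is $f$-nef. For rational $\epsilon>0$, the class $\Phi+\epsilon D_0$ is $f$-ample, and $\Phi+\epsilon D_0+kD$ is ample for $k\gg0$. Evaluating on $z$ and letting $\epsilon\to0$ gives $\varphi(\xi_i(z))\ge0$.

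This holds for all rational $\varphi$ near $\omega_i$, and $\xi_i(z)\ne0$. Hence $\omega_i\cdot\xi_i(z)>0$. This number is the leading coefficient of $P_{\xi(z)}$.

To finish, let $\Sigma$ be the union, over the finitely many $Z$, of the sets $\xi(\{z\in\overline{NE}(Z):D_0\cdot z=1\})$. Every curve in the Quot scheme lifts to some $Z$ after a cover. ∎

**Corollary 4.2.** *Fix $\mathcal H$ and a bounded family $\mathfrak B$. There is a positive compact set $\Sigma$ such that $-\xi(\mathcal G)\in\langle\Sigma\rangle$ for every subsheaf $\mathcal G\subseteq\mathcal H\boxtimes\mathcal O_C$ with all fibres in $\mathfrak B$.*

*Proof.* Let $T=\mathcal G'/\mathcal G$ be the $\mathcal O_C$-torsion of $(\mathcal H\boxtimes\mathcal O_C)/\mathcal G$. The quotient $\mathcal Q=(\mathcal H\boxtimes\mathcal O_C)/\mathcal G'$ is flat, and
$$-\xi(\mathcal G)=\xi(\mathcal Q)+\operatorname{ch}\pi_*T.$$
Proposition 4.1 handles the first term. The fibres of $\mathcal G'$ are bounded, being kernels of points of finitely many Quot schemes.

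Consider the part of $T$ over a point $c$ with local parameter $s$. Its class is the sum of the classes of the sheaves $B_j=s^{j-1}T/s^jT$, which are quotients of $\mathcal G'_c$. Write $T[s^j]$ for the kernel of $s^j$. It has the same class as $T/s^jT$. So $B_j$ has the same class as
$$A_j=T[s^j]/T[s^{j-1}]\hookrightarrow T[s]\hookrightarrow\mathcal G_c .$$
Thus $(\mathcal G_c/A_j)\oplus B_j$ is a quotient of $\mathcal G_c\oplus\mathcal G'_c$ with Chern character $\operatorname{ch}\mathcal G_c$. These quotients are bounded, and so are their direct summands $B_j$. Add the finitely many nonzero classes $\operatorname{ch}B_j$ to $\Sigma$. ∎

The next lemma is a weak geometric form of the absolute Siegel lemma [RT].

**Lemma 4.3.** *Let $\mathcal U$ be a bundle of rank $N$ on $C$ with $\mu_{\max}(\mathcal U)\le b$ and $\deg\mathcal U\ge Nb-h$. For every rational $e<b-h$ there are a cover $f:C'\to C$, a line bundle $\mathcal N$ of degree $e\deg f$, and an injection $\mathcal N^{\oplus N}\hookrightarrow f^*\mathcal U$.*

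*Proof.* On the bundle of lines in $\mathcal U$, let $\sigma=c_1(\mathcal O(1))$ and let $F$ be a fibre. For rational $b'>b$, the class $\sigma+b'F$ is ample [La, §6.4].

Through any given point passes a smooth complete intersection curve of high multiples of this class. The degree of $\mathcal O(-1)$ on it, divided by its degree over $C$, equals $\deg\mathcal U-(N-1)b'$. This exceeds $e$ when $b'$ is close to $b$.

Take such curves through $N$ independent points of one fibre. Normalize a component of their fibre product passing through the resulting point. This gives a cover $f$ and an injection $\bigoplus\mathcal N_j\hookrightarrow f^*\mathcal U$, where the $\mathcal N_j$ are line bundles of degree $>e\deg f$.

After a further cover, choose $\mathcal N$ of degree $e\deg f$. A power of each $\mathcal N_j\otimes\mathcal N^{-1}$ has a nonzero section. Taking roots of these sections on another cover gives $\mathcal N\hookrightarrow\mathcal N_j$. ∎

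Let $\mathcal G$ be torsion-free on $Y\times C$, with $Y$ a projective manifold. Its *weights* are the Harder–Narasimhan slopes of $\mathcal G|_{\{y\}\times C}$ for general $y$. A nonzero subbundle of $p_*\mathcal G$ maps nontrivially to this restriction. Hence
$$\mu_{\max}(p_*\mathcal G)\le\text{the largest weight of }\mathcal G. \tag{4}$$

**Proposition 4.4.** *For every bounded family $\mathfrak B$ there are a constant $K$ and a positive compact set $\Sigma$ with the following property. Let $\mathcal G\neq0$ be torsion-free on $X\times C$, with all fibres in $\mathfrak B$ and general fibre $G$. Let $b\in\mathbb R$ and $h\ge0$, and put $\zeta=b\operatorname{ch}G-\xi(\mathcal G)$. If the weights of $\mathcal G$ lie in $[b-h,b+h]$ and $c_1(\zeta)\cdot H^{n-1}\le h$, then*
$$\zeta+Kh\operatorname{ch}G\in\langle\Sigma\rangle .$$

*Proof.* By uniform regularity there are $a,a'$, depending only on $\mathfrak B$, and a presentation
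$$\mathcal O(-a')\boxtimes\mathcal V_1\to\mathcal O(-a)\boxtimes\mathcal V_0\to\mathcal G\to0$$
with $\mathcal V_0,\mathcal V_1$ bundles on $C$. Fix $m$ such that $F^\vee(m)$ is globally generated for all $F\in\mathfrak B$. Put $\mathcal U=p_*\mathcal G^\vee(m)$. Its rank $N$ is bounded, and evaluation gives an injection
$$\mathcal G\hookrightarrow\mathcal O(m)\boxtimes\mathcal U^\vee. \tag{5}$$
By (4), $\mu_{\max}(\mathcal U)\le-b+h$. We now bound $\deg\mathcal U$ from below.

Fix $d$ so large that $H^0(X,\mathcal O(j))\to H^0(B,\mathcal O_B(j))$ is bijective for $j=m+a$ and $j=m+a'$, for every complete intersection curve $B$ of members of $|dH|$. This is possible by the Koszul complex, Serre duality and Serre vanishing. If $n=1$, take $B=X$.

Choose $B$ general. Then $\mathcal G_B=\mathcal G|_{B\times C}$ is torsion-free, equals the derived restriction, and has the same weights as $\mathcal G$. The sheaf $\mathcal D=(\mathcal G_B)^\vee(m)$ is locally free on the surface $B\times C$. Apply $p_*\mathcal Hom(-,\mathcal O(m))$ to the presentation and to its restriction. By the choice of $d$, the two kernels agree:
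$$\mathcal U=p_*\mathcal D .$$

Let $\mathcal U_1=R^1p_*\mathcal D$ have rank $N_1$. Relative duality gives $\mathcal U_1^\vee=p_*(\mathcal D^\vee\otimes K_B)$. Torsion contributes nonnegatively to the degree, so (4) gives $\deg\mathcal U_1\ge-(b+h)N_1$.

Put $\chi=\chi(\mathcal O_B(m))$ and $e_G=\deg\mathcal G|_{\{x\}\times C}$ for general $x$. Riemann–Roch gives
$$N-N_1=\chi\operatorname{rk}G-c_1(G)\cdot B,\qquad \deg\mathcal U-\deg\mathcal U_1=\operatorname{ch}_2(\mathcal G_B^\vee)-\chi e_G .$$
In particular $N_1$ is bounded. Moreover
$$\operatorname{ch}_2(\mathcal G_B^\vee)=\operatorname{ch}_2(\mathcal G_B^{\vee\vee})\ge\operatorname{ch}_2(\mathcal G_B)=c_1(\xi(\mathcal G))\cdot B.$$
Combining these,
$$\deg\mathcal U+bN\ \ge\ -hN_1-c_1(\zeta)\cdot B+\chi\,(b\operatorname{rk}G-e_G)\ \ge\ -Kh .$$

After enlarging $K$, Lemma 4.3 applies to $\mathcal U$ with any rational $e<-b-Kh$. Together with (5), it gives
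$$f^*\mathcal G\otimes\mathcal N\hookrightarrow\mathcal O(m)^{\oplus N}\boxtimes\mathcal O_{C'} .$$
Since $N$ is bounded, Corollary 4.2 gives a fixed $\Sigma$ with $-e\operatorname{ch}G-\xi(\mathcal G)\in\langle\Sigma\rangle$. Let $e$ tend to $-b-Kh$. ∎

## 5. The main inequality

Let $\mathcal A$ be a family of semistable triples of class $\nu\ne0$ over a curve. Then $\tilde{\mathcal A}$ is torsion-free. Let $w_1>\dots>w_s$ be its weights, and put
$$\eta(\mathcal A)=w_1\nu-\xi(\mathcal A).$$

**Theorem 5.1.** *Fix finitely many nonzero classes. There is a real linear form $\ell$ on polynomials of degree $\le n$ such that*
$$\|\eta(\mathcal A)\|\le-\ell\big(\theta(\xi(\mathcal A))\big)$$
*for every family $\mathcal A$ over a curve whose members are semistable of one of these classes, and whose general member is stable.*

*Proof.* *Step 1: the weight filtration.* Let $0=\tilde{\mathcal F}_0\subset\dots\subset\tilde{\mathcal F}_s=\tilde{\mathcal A}$ be the saturated filtration that induces the Harder–Narasimhan filtration on a general $\{x\}\times C$. Its length $s$ is at most $\operatorname{rk}\nu$.

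Suppose $\mathcal W\ne0$. If $w_i>\deg\mathcal W$, then $\tilde{\mathcal F}_i$ maps to zero in $I\boxtimes\mathcal W$. If $w_{i+1}<\deg\mathcal W$, then $\tilde{\mathcal F}_i$ contains $J\boxtimes\mathcal W$. Here $w_0=+\infty$ and $w_{s+1}=-\infty$. For each $i$ at least one of these inequalities holds, and both cannot hold because $J\ne0$.

So the filtration comes from subobjects $\mathcal F_i\subseteq\mathcal A$, and the graded piece carrying $\mathcal W$ has weight exactly $\deg\mathcal W$. If $\mathcal W=0$ there is nothing to check.

Let $f_i$ be the class of the general fibre of $\mathcal F_i$, which is a saturated subobject. Then $\theta(f_i)<0$ and $\tau(f_i)\le0$ for $0<i<s$. Put
$$g_i=w_i-w_{i+1}>0\quad(0<i<s),\qquad \eta_i=w_i(f_i-f_{i-1})-\xi(\mathcal F_i/\mathcal F_{i-1}).$$
The $W$-component of each $\eta_i$ is zero.

*Step 2: the leading coefficient.* Faltings [Fa] proved that a semistable bundle on $C$ has no cohomology after tensoring with a suitable nonzero bundle $\mathcal R$. Apply this to the restriction of $\mathcal G=\tilde{\mathcal F}_i/\tilde{\mathcal F}_{i-1}$ to a general $\{x\}\times C$. Necessarily $\mu(\mathcal R)=g-1-w_i$.

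The sheaf $\pi_*(\mathcal G\otimes\mathcal R)$ is torsion-free and generically zero, so it vanishes. By (3), the first component of $\eta_i$ is a positive multiple of the Chern character of the torsion sheaf $R^1\pi_*(\mathcal G\otimes\mathcal R)$. Thus $\operatorname{rk}\eta_i=0$ and $c_1(\eta_i)$ is an effective $\mathbb Q$-divisor class. (Compare Moriwaki's relative Bogomolov inequality [Mo].)

Summation by parts gives
$$-\xi(\mathcal A)=\sum_i\eta_i-\sum_{i<s}g_if_i-w_s\nu .$$
Since $\tau(\nu)=0$,
$$h:=-\tau(\xi(\mathcal A))=\sum_i\gamma\cdot c_1(\eta_i)+\sum_{i<s}g_i|\tau(f_i)|$$
is a sum of nonnegative terms. By (1) and Lemma 2.2(b),
$$c_1(\eta_i)=O(h)\ \text{ for all }i,\qquad g_i\,(1+\|c_1(f_i)\|)=O(h)\ \text{ if }\tau(f_i)\ne0. \tag{6}$$

*Step 3: coarsening the filtration.* Let $0=i_0<\dots<i_k=s$ be the indices with $\tau(f_i)=0$. By Lemma 2.2(b), the classes $f_{i_j}$ lie in a fixed finite set. Put
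$$\mathcal G_j=\mathcal F_{i_j}/\mathcal F_{i_{j-1}},\qquad b_j=w_{i_j},\qquad \zeta_j=b_j(f_{i_j}-f_{i_{j-1}})-\xi(\mathcal G_j).$$

The sheaves $\tilde{\mathcal A}/\tilde{\mathcal F}_{i_j}$ are flat over $C$. All their fibres are quotients of a bounded family and have finitely many Chern characters, so they are bounded. Every fibre of $\tilde{\mathcal G}_j$ is the kernel of a surjection between two such fibres. Hence all fibres of the $\tilde{\mathcal G}_j$ lie in a fixed bounded family.

By (6), the weights of $\tilde{\mathcal G}_j$ are $b_j+O(h)$. Also
$$\zeta_j=\sum_{i_{j-1}<i\le i_j}\eta_i-\sum_{i_{j-1}<i<i_j}g_i\,(f_i-f_{i_{j-1}}).$$
So the rank, $c_1$ and $W$-component of $\zeta_j$ are all $O(h)$.

Apply Proposition 4.4 with a fixed multiple of $h$ in place of $h$. It gives a fixed positive compact set $\Sigma$ and elements $y_j\in\langle\Sigma\rangle$ with
$$\zeta_j=(y_j,0)+O(h).$$
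Since $\operatorname{rk}y_j=O(h)$, we get $\theta(\zeta_j)=P_{y_j}+O(h)$.

*Step 4: the linear form.* Consider the polynomials $P_y$ for $y\in\Sigma$, and the finitely many possible polynomials $-\theta(f_{i_j})$ for $0<j<k$. They form a compact set of positive polynomials. Its convex hull is compact and avoids $0$, so some linear form $\ell_0$ is positive on it. After scaling,
$$\ell_0(P_y)\ge\|(y,0)\|\ \text{ for }y\in\langle\Sigma\rangle,\qquad \ell_0(-\theta(f_{i_j}))\ge1\ \text{ for }0<j<k.$$
The first inequality passes from $\Sigma$ to $\langle\Sigma\rangle$ by the triangle inequality. The form $\ell_0$ does not depend on $\mathcal A$.

Summation by parts for the coarser filtration gives
$$-\xi(\mathcal A)=\sum_j\zeta_j-\sum_{j<k}(b_j-b_{j+1})f_{i_j}-b_k\nu. \tag{7}$$
Therefore
$$-\ell_0\theta(\xi(\mathcal A))\ge\sum_j\|\zeta_j\|+(b_1-b_k)-Kh .$$
On the other hand $w_1-b_1=O(h)$, so (7) also gives
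$$\|\eta(\mathcal A)\|\le\sum_j\|\zeta_j\|+K(b_1-b_k)+Kh .$$
Hence $\|\eta(\mathcal A)\|\le-K_1\ell_0\theta(\xi(\mathcal A))+K_2h$ for fixed constants $K_1,K_2$. Since $h$ is the $t^{n-1}$-coefficient of $-\theta(\xi(\mathcal A))$, the right side has the required form. ∎

## 6. Proof of the Main Theorem

Let $\nu$ be the class of the triples in the theorem, and put $M=M_\nu$. By Lemma 2.2, the stable factors of objects of $\mathcal M_\nu$ have finitely many classes. Apply Theorem 5.1 to these classes, and let $\Lambda_0\subseteq\Lambda$ be their span.

The real form $u_0=-\ell\circ\theta$ vanishes on the rational subspace $\Lambda_0$. Choose a rational form $u$ vanishing on $\Lambda_0$, with $\|u-u_0\|\le\frac12$ in operator norm. Since $\xi(\mathcal A)\equiv-\eta(\mathcal A)$ modulo $\Lambda_0$, the families of Theorem 5.1 satisfy
$$u(\xi(\mathcal A))\ge\tfrac12\|\eta(\mathcal A)\|. \tag{8}$$
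Let $L=L_u$ be the $\mathbb Q$-line bundle of Lemma 3.2.

Let $Y$ be the disjoint union of the products $\prod_jR^s_{\nu_j}$, over the finitely many decompositions $\nu=\sum\nu_j$ into classes of stable factors. Direct sum defines a morphism $Y\to M$, which is surjective by Proposition 2.4. Polarize each $\bar R_{\nu_j}$ by a fixed very ample bundle $\det p_*\mathcal E(l)\otimes\det\mathcal W$ with $l\gg0$, and use the product polarizations. The *degree* of a rational map from a curve to $Y$ is the degree of its extension to $\prod\bar R_{\nu_j}$.

**Lemma 6.1.** *The class $L$ is nef. There is a constant $K$ with the following property. For every curve $C\to M$ and every $\epsilon>0$, there are a cover $f:C'\to C$ and a rational lift $C'\dashrightarrow Y$ of degree at most $(K\,L\cdot C+\epsilon)\deg f$.*

*Proof.* Both assertions may be checked after a cover, so assume that $C$ lifts rationally to $Y$. By Lemma 2.3, the resulting families of stable triples extend generically to families $\mathcal A_j$ of semistable triples over $C$. Their direct sum induces the given map, because $M$ is separated. By Lemma 3.2 and (8),
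$$L\cdot C=\sum_ju(\xi(\mathcal A_j))\ge\tfrac12\sum_j\|\eta(\mathcal A_j)\|. \tag{9}$$
So $L$ is nef.

Fix one summand $\mathcal A=\mathcal A_j$, and put $\eta=\eta(\mathcal A)$. Let $\mathcal V=p_*\mathcal E(m)$, with $m$ as in the definition of $R_{\nu_j}$, and let $N$ be its rank. There is an exact sequence
$$0\to p_*(\ker\alpha)(m)\to\mathcal V\to H^0(E_0(m))\otimes\mathcal W .$$
We have $\ker\alpha\subseteq\tilde{\mathcal A}$. If $\mathcal W\ne0$, its degree is a weight of $\tilde{\mathcal A}$, by Step 1 of Theorem 5.1. So (4) gives $\mu_{\max}(\mathcal V)\le w_1$.

Let $\chi_m$ be the linear form on $\Lambda$ with $\chi_m([A])=\chi(E(m))$. By Riemann–Roch, $\deg\mathcal V=\chi_m(\xi(\mathcal A))$. Hence
$$Nw_1-\deg\mathcal V=\chi_m(\eta)\le K\|\eta\|.$$

Apply Lemma 4.3 with $e$ just below $w_1-K\|\eta\|$. Put $\mathcal A'=f^*\mathcal A\otimes\mathcal N^{-1}$. We obtain a generic isomorphism $\mathcal O_{C'}^{\oplus N}\to p_*\mathcal E'(m)$, and hence a rational map $C'\dashrightarrow R^s_{\nu_j}$.

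Consider its extension to $\bar R_{\nu_j}$. The pullback of the universal bundle $p_*\mathcal E(l)$ is the image of
$$H^0(\mathcal O(l-m))^{\oplus N}\otimes\mathcal O_{C'}\to p_*\mathcal E'(l),$$
which is a subsheaf of full rank. Similarly, the pullback of $\mathcal O_{\mathbb P}(1)$ injects into $\mathcal W'$. So the degree of the map is at most
$$\deg p_*\mathcal E'(l)+\deg\mathcal W'\le K\|\xi(\mathcal A')\|=K\deg f\,\|(w_1-e)\nu_j-\eta\| .$$
For any $\epsilon'>0$, a suitable $e$ makes this at most $(K\|\eta\|+\epsilon')\deg f$. Take a common cover for all $j$, add these bounds, and use (9). ∎

**Proposition 6.2.** *The class $L$ is ample.*

*Proof.* The Nakai–Moishezon criterion holds for proper algebraic spaces [Ko, Theorem 3.11]. So it suffices to show that $L^d\cdot T>0$ for every integral closed subspace $T\subseteq M$ of dimension $d>0$.

By Chow's lemma there is a birational morphism $T'\to T$ from a projective variety. It is an isomorphism over a dense open set $U$. Embed $T'$ in projective space by a very ample divisor $A$.

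The preimage $Y_U\subseteq Y$ is quasi-projective. It is covered by finitely many open sets on which the morphism $Y_U\to U\subseteq T'$ is given by homogeneous polynomials without common zeros. Let $D$ bound their degrees. Then a rational map of degree $a$ from a curve to $Y_U$ induces a map to $T'$ of degree at most $Da$.

Applying Lemma 6.1 and letting $\epsilon\to0$, we get
$$A\cdot C\le DK\,L\cdot C$$
for every curve $C\to T'$ whose image meets $U$.

Since $L$ is nef, $L+\epsilon A$ is ample on $T'$ for rational $\epsilon>0$. Apply the inequality to the normalizations of general complete intersections representing multiples of $(L+\epsilon A)^jA^{d-1-j}$. Letting $\epsilon\to0$ gives
$$L^jA^{d-j}\le DK\,L^{j+1}A^{d-1-j}\qquad(0\le j<d).$$
Hence $L^d\cdot T\ge(DK)^{-d}A^d>0$. ∎

So $M$ is a projective scheme. Taking $W=0$ proves part (3).

For $W=\mathbb C$, let $\mathcal M'$ be the stack of semistable pairs. The map
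$$(\mathcal E,\mathcal W,\alpha)\mapsto\big((\mathcal E\otimes\mathcal W^{-1},\alpha),\mathcal W\big)$$
identifies $\mathcal M_\nu$ with $\mathcal M'\times B\mathbb G_m$. So $M$ is also the good moduli space of $\mathcal M'$. This proves part (1).

A stable triple has only scalar automorphisms, so a stable pair has no nontrivial automorphisms. The open substack $\mathcal M'^s$ of stable pairs is therefore an algebraic space. A stable pair is alone in its S-equivalence class, and $\mathcal M'\to M$ is closed. Hence $\mathcal M'^s$ is the preimage of an open subscheme $M^s\subseteq M$. An algebraic space is its own good moduli space, so $\mathcal M'^s\cong M^s$. This proves part (2). ∎

**Remark 6.3.** Condition (B) was used only to bound the semistable objects of class $\nu$ and of the classes of their stable factors, and to prove Lemma 2.3. A semistable object of one of the latter classes is a direct summand of one of class $\nu$. In the unframed setting of [MPT], the degree systems $(\alpha_n,\dots,\alpha_0)$ satisfy (P), boundedness is assumed, and Langton's theorem is available [MPT, §4]. So over $\mathbb C$, all the moduli spaces of positive rank in [MPT, Theorem 5.1] are projective.
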